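\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\B}{\mathbf{B}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\dv}{div}

\title[Factorization of anticanonical maps of arbitrary varieties]{Factorization of anticanonical maps\\ of arbitrary varieties}
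\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi, Hwang and Park factored the anticanonical map of a variety of Fano type through a non-redundant model. We obtain such a factorization for every normal projective variety with big anticanonical divisor and finitely generated anticanonical ring, whatever the singularities. We then drop finite generation and bigness: every birational map between $\Q$-factorial terminal projective varieties is a composition of divisorial contractions, flips, flops and their inverses, along which no anti-pluricanonical form common to the two ends acquires a pole.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are normal and projective over $\C$. Sakai \cite{S} proved that a smooth rational surface with big anticanonical divisor arises from the minimal resolution of its anticanonical model by \emph{redundant} blow-ups, which leave the anticanonical ring unchanged. His theorem puts no condition on the singularities of that model. Choi, Hwang and Park found a higher dimensional version for $\Q$-Gorenstein varieties whose anticanonical model is klt or lc (\cite[Theorems 1.2 and 5.2.2]{CHP}). These varieties are of Fano type or of Calabi--Yau type, respectively (\cite[Theorems 1.1 and 3.2.1]{CHP}, \cite{CG}).

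Our first result removes all conditions on singularities. The two remaining hypotheses are those under which the anticanonical model is defined as a variety birational to $X$.

\begin{theorem}\label{main}
Let $X$ be a normal projective variety such that $-K_X$ is big and $R(-K_X)$ is finitely generated. Then the anticanonical map $f\colon X\dashrightarrow Y=\Proj R(-K_X)$ fits into a commutative diagram
$$
\xymatrix{
& X'_{mint} \ar@{-->}[r]^{r} \ar[d]_{\varphi} & X'_{nrd} \ar[d]^{\pi}\\
X_q \ar@{-->}[r]^s \ar[d]_q & X' \ar[r]^{f'} & Y \\
X \ar@{-->}@/_1pc/[rru]^f & &
}
$$
in which $X_q$ and $X'$ are $\Q$-factorial and klt, and
\begin{enumerate}
\item $q$ is a birational morphism, and every $q$-exceptional prime divisor $E$ has log discrepancy $A_Y(E)\le 0$;
\item $s$ is a finite sequence of log flops of a Calabi--Yau pair $(X_q,\Delta)$, each of which is an isomorphism near the non-lc locus;
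\item $f'$ is a morphism, $\varphi$ and $\pi$ are minimal terminal resolutions, and $r$ is a redundant minimal model program.
\end{enumerate}
Every variety in the diagram, and every variety met in the course of $s$ and $r$, has anticanonical ring $R(-K_X)$.
\end{theorem}

The terminology is explained in Section \ref{prelim}. If $Y$ is klt, then $q$ is small by (1), and we recover \cite[Theorem 1.2]{CHP}. If $Y$ is lc, then our $q$ is a dlt blow-up, as in \cite[Theorem 5.2.2]{CHP}. In general $q$ cannot be small, even for a smooth threefold (Example \ref{ex}).

Later work on this subject has used the $-K_X$-MMP. Kim and Lee \cite[Theorem 1.2]{KL} lift a partial anticanonical MMP without flips to terminal models. They treat potentially klt pairs, which are of Fano type when the anti-log canonical divisor is big (\cite{CP}). Choi, Jang and Lee \cite{CJL} run an anticanonical MMP on klt pairs. For a pair which is not potentially klt, their program, if it terminates, stops short of an anticanonical minimal model. We proceed differently. We first separate the non-lc places from the divisors that have to be contracted, and then run an MMP which never touches the former.

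In higher dimensions, bigness does not imply finite generation of the anticanonical ring (\cite[Example 2.3.3]{CHP}). One can still ask, as Sakai did, how two varieties with the same anticanonical ring are related. Our second result answers this with no hypothesis on the anticanonical divisor. We call a divisorial contraction, a flip or a flop of $\Q$-factorial terminal varieties an \emph{elementary map}.

\begin{theorem}\label{fact}
Every birational map between $\Q$-factorial terminal projective varieties $X_1$ and $X_2$ factors as
$$
X_1=Z_0\dashrightarrow Z_1\dashrightarrow\cdots\dashrightarrow Z_l=X_2,
$$
where each arrow or its inverse is an elementary map, and
\begin{enumerate}
\item $R(-K_{X_1})\cap R(-K_{X_2})\subseteq R(-K_{Z_j})$ for all $j$;
\item for some $j_0$, the variety $Z_j$ birationally dominates $X_1$ if $j\le j_0$, and $X_2$ if $j\ge j_0$.
\end{enumerate}
In particular, if $R(-K_{X_1})=R(-K_{X_2})$, then every $Z_j$ has this anticanonical ring.
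\end{theorem}

The point is (1), which usually fails for a common resolution. The closest earlier result is that of Corti and Kaloghiros \cite{CK}, who factor birational maps preserving a single form with lc singularities. Here all forms are kept at once, although they may be arbitrarily singular and may not generate a Noetherian ring.

When $-K_X$ is big, there is also a distinguished target for the factorization. A \emph{non-redundant model of level $t$} is a minimal model of $K+tP$, where $P$ is the positive part of $-K_X$, regarded as a divisor on all birational models (Definition \ref{level}). This notion depends only on the ring $R(-K_X)$.

\begin{theorem}\label{nrd}
Let $X$ be a normal projective variety with $-K_X$ big, and let $X_{mint}\to X$ be a minimal terminal resolution. The following hold for all sufficiently large integers $t$.
\begin{enumerate}
\item A non-redundant model $X^t_{nrd}$ of level $t$ exists. It is terminal and unique up to isomorphism in codimension one.
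\item The map $X_{mint}\dashrightarrow X^t_{nrd}$ is a composition of elementary maps and their inverses, through varieties whose anticanonical ring is $R(-K_X)$.
\item If $R(-K_X)$ is finitely generated, one can take $X^t_{nrd}$ to be the variety $X'_{nrd}$ of Theorem \ref{main}.
\end{enumerate}
\end{theorem}

Without finite generation, our factorization may alternate between extractions and contractions. We do not know whether it can then be arranged as one extraction, a small map and one contraction, as in Theorem \ref{main}.

Section \ref{prelim} fixes notation and lists the results that we quote. Theorem \ref{main} is proved in Section \ref{fgsec}. Section \ref{subsec} bounds the singularities of Calabi--Yau sub-pairs of bounded degree. This bound takes the place of finite generation in Section \ref{gensec}, where we prove Theorems \ref{fact} and \ref{nrd}.

\section{Preliminaries}\label{prelim}

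This section contains our conventions and some standard lemmas.

\subsection{Log pairs}

We follow \cite{KM}. Boundaries have rational coefficients, except in Subsection \ref{nrdsec}. In a \emph{sub-pair} $(X,B)$ the divisor $B$ need not be effective. We write $A_{X,B}(E)$ for the log discrepancy of a prime divisor $E$ over $X$, and $A_X=A_{X,0}$. A sub-pair is \emph{Calabi--Yau} if $K_X+B\sim_\Q0$; nothing is assumed about its singularities. A \emph{log flop} of a $\Q$-factorial Calabi--Yau pair $(X,\Delta)$ is a flip of some klt pair $(X,\Gamma)$. It is automatically crepant for $(X,\Delta)$. The push-forward of a divisor $D$ to a variety $V$ is denoted by $D_V$.

We use freely the existence of minimal models and lc models of klt pairs of relative log general type, and the termination of the corresponding MMP with scaling (\cite{BCHM}). We also need the following.

\begin{theorem}\label{quoted}
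\begin{enumerate}
\item {\rm(\cite[Corollary 1.1.5]{BCHM})} Let $(W,\Gamma_0)$ and $(W,\Gamma_1)$ be klt pairs such that $K_W+\Gamma_0$ and $K_W+\Gamma_1$ are big and both boundaries contain the same general ample $\Q$-divisor. Then there are rational numbers $0=\lambda_0<\dots<\lambda_m=1$ such that the lc model of $(W,(1-\lambda)\Gamma_0+\lambda\Gamma_1)$ is constant on each $(\lambda_{j-1},\lambda_j)$ and has morphisms to the lc models at $\lambda_{j-1}$ and $\lambda_j$.
\item {\rm(\cite[Proposition 2.36]{KM}, \cite[Corollary 1.4.3]{BCHM})} A klt pair $(V,\Gamma)$ has only finitely many exceptional divisors of log discrepancy at most $1$. Any set of them is the set of exceptional divisors of a birational morphism $V'\to V$ with $V'$ $\Q$-factorial.
\item {\rm(\cite[Theorem 1.1]{H2})} If $(V,\Gamma)$ is a projective klt pair with $\Gamma$ big, then every $(K_V+\Gamma)$-MMP terminates.
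\end{enumerate}
\end{theorem}

Part (3) is used only in Lemma \ref{mmp}.

\subsection{Anticanonical rings}

Fix a function field $\mc K$ of dimension $n\ge1$ and a nonzero rational $n$-form $\omega$. A \emph{model} is a variety $X$ with function field $\mc K$, and we put $K_X=\dv_X\omega$. Prime divisors on different models are identified if they define the same valuation. We say that $X$ \emph{birationally dominates} $X'$ if every prime divisor of $X'$ lies on $X$.

The \emph{anticanonical ring} $R(-K_X)=\bigoplus_{m\ge0}H^0(X,-mK_X)$ is a graded subring of $\bigoplus_{m\ge 0}\mc K$, so the rings of different models can be compared. We do not assume that $K_X$ is $\Q$-Cartier, and we call $-K_X$ big if some $|-mK_X|$ defines a birational map. The letter $\theta$ always denotes a nonzero homogeneous element of some degree $m>0$. Put
$$
\Delta_X(\theta)=\tfrac1m\dv_X\theta-K_X .
$$
The Calabi--Yau sub-pairs $(X,\Delta_X(\theta))$ on the various models are crepant to each other, and $\theta\in R(-K_X)$ if and only if $\Delta_X(\theta)\ge0$. Hence
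\begin{equation}\label{dom}
R(-K_X)\subseteq R(-K_{X'})\quad\text{if $X$ birationally dominates $X'$.}
\end{equation}

A \emph{minimal terminal resolution} of $T$ is a birational morphism $Z\to T$ such that $Z$ is $\Q$-factorial and terminal and $K_Z$ is nef over $T$. It exists by \cite{BCHM}.

\begin{lemma}[cf.\ {\cite[Lemma 5.1.1]{CHP}}]\label{mint}
Let $Z\to T$ be a minimal terminal resolution.
\begin{enumerate}
\item We have $R(-K_Z)=R(-K_T)$.
\item Let $T\to T'$ be a birational morphism and $Z'\to T'$ a minimal terminal resolution. Then $Z\dashrightarrow Z'$ is a composition of elementary maps over $T'$, and the anticanonical ring of each intermediate variety contains $R(-K_T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\theta\in R(-K_T)$, then $-\Delta_Z(\theta)\sim_\Q K_Z$ is nef over $T$, so $\Delta_Z(\theta)\ge0$ by the negativity lemma. With \eqref{dom} this gives (1). For (2), run a $K_Z$-MMP with scaling over $T'$. Its output is connected to $Z'$ by flops over $T'$ (\cite[Corollary 1.1.3]{BCHM}). All these varieties are birationally dominated by $Z$.
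\end{proof}

\begin{lemma}[cf.\ {\cite[Lemma 1.6]{HK}}]\label{model}
Suppose that $-K_X$ is big and $R=R(-K_X)$ is finitely generated, and let $Y=\Proj R$. Then $X$ birationally dominates $Y$, the divisor $-K_Y$ is $\Q$-Cartier and ample, and $R(-K_Y)=R$. A model $V$ which birationally dominates $Y$ has anticanonical ring $R$ if and only if $A_Y(E)\le1$ for all prime divisors $E$ on $V$.
\end{lemma}

\begin{proof}
Choose $m$ such that $R_m$ generates $\bigoplus_kR_{km}$, and a common resolution $p\colon W\to X$, $g\colon W\to Y$. The divisor $M=-\min_{\theta\in R_m}\dv_W\theta$ is the pull-back of an ample divisor $H$ on the normal variety $Y$. Choose $F\ge0$ containing all $p$-exceptional divisors, with $p_*(M+F)=-mK_X$. Then
$$
H^0(W,k(M+F))\subseteq R_{km}\subseteq H^0(W,kM)
$$
for all $k$, and equality holds throughout. Since $H$ is ample, this forces $g_*\mc O_W(F)=\mc O_Y$, so $F$ is $g$-exceptional. Thus $X$ birationally dominates $Y$ and $H=-mK_Y$. The rings $R$ and $R(-K_Y)$ agree in degrees divisible by $m$, and hence in all degrees, because $\Delta(\theta^m)=\Delta(\theta)$.

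For $\theta\in R$, the coefficient of $E$ in $\Delta_V(\theta)$ is $1-A_Y(E)+\ord_E\Delta_Y(\theta)$. The last term is nonnegative, and it vanishes for a suitable $\theta$. This proves the final assertion.
\end{proof}

Let $g\colon Z\to Y$ be a birational morphism from a $\Q$-factorial terminal model with $R(-K_Z)=R$. By a \emph{redundant MMP} we mean a $K_Z$-MMP over $Y$. It contracts $K$-negative extremal rays on which the positive part $g^*(-K_Y)$ of $-K_Z$ vanishes. This is Sakai's condition, and it is the form of the program used in \cite[Corollary 4.2.5]{CHP}. The output, a \emph{non-redundant model}, is a minimal terminal resolution of $Y$.

\subsection{Asymptotic orders of vanishing}

Let $W_0$ be smooth and let $E$ be a prime divisor over $W_0$. For a big $\Q$-divisor $L$ put $\sigma_E(L)=\inf\{\ord_ED\mid 0\le D\sim_\Q L\}$. This extends to a convex homogeneous function on the big cone (\cite{N}, \cite{ELMNP}). We write $\mathfrak b(|L|)$ for the base ideal of $|L|$, and we fix a norm on $N^1(W_0)_\R$.

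\begin{lemma}\label{approx}
Let $\mc C$ be a compact subset of the big cone of $W_0$. There are an effective divisor $Q$ on $W_0$ and an integer $k_0$ such that the following hold for every prime divisor $E$ over $W_0$.
\begin{enumerate}
\item $|\sigma_E(\xi)-\sigma_E(\xi')|\le\|\xi-\xi'\|\ord_EQ$ for all $\xi,\xi'\in\mc C$.
\item If $[L]\in\mc C$, $k\ge k_0$ and $kL$ is integral, then $|kL|\neq\emptyset$ and $\ord_E\mathfrak b(|kL|)\le k\sigma_E(L)+\ord_EQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose finitely many effective big $\Q$-divisors whose classes span a polytope containing the $2\eta$-neighborhood of $\mc C$ for some $\eta>0$. Let $D$ be their sum. On this polytope $0\le\sigma_E\le\ord_ED$. By convexity, $\sigma_E$ has Lipschitz constant $\eta^{-1}\ord_ED$ on the $\eta$-neighborhood of $\mc C$.

Put $G=K_{W_0}+(n+1)H$ with $H$ very ample, and let $k>\|G\|/\eta$. Then $kL-G$ is big. Let $\mc J$ be its asymptotic multiplier ideal. The sheaf $\mc O(kL)\otimes\mc J$ is globally generated (\cite[Corollary 11.2.13]{L}), and $\mathfrak b(|m(kL-G)|)\subseteq\mc J^m$ for all $m$ by subadditivity. Therefore
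$$
\ord_E\mathfrak b(|kL|)\le\ord_E\mc J\le\sigma_E(kL-G)\le k\sigma_E(L)+\eta^{-1}\|G\|\ord_ED .
$$
Take for $Q$ a large multiple of $D$.
\end{proof}

\section{Structure of anticanonical maps}\label{fgsec}

In this section we prove Theorem \ref{main}.

\subsection{MMP away from a divisor}

The next lemma is a simple instance of the MMP along the lc locus, which was developed by Hashizume \cite{H1}.

\begin{lemma}\label{mmp}
Let $(V,\Gamma)$ be a $\Q$-factorial klt pair with $\Gamma$ big, and let $V\to T$ be a morphism. Let $D$ and $G$ be $\Q$-divisors with $D\sim_\Q K_V+\Gamma+G$. Suppose that a nonempty open set $U\subseteq V$ contains $\Supp G$ and is disjoint from the stable base locus of $D$. Then after finitely many steps of a $(K_V+\Gamma)$-MMP over $T$, each of which is an isomorphism on $U$, the divisor $D$ becomes nef over $T$.
\end{lemma}

\begin{proof}
If $D$ is not nef over $T$, there is a $D$-negative extremal ray $\ell$ of $\overline{\NE}(V)$ which is orthogonal to the pull-back of an ample divisor on $T$. We have $\overline{\NE}(V)=C_1+C_2$, where $C_1$ and $C_2$ are the closed cones spanned by the curves meeting $U$ and by the curves disjoint from $U$. Now $D\ge0$ on $C_1$ and $G=0$ on $C_2$. Hence $\ell\subseteq C_2$ and $(K_V+\Gamma)\cdot\ell<0$. So $\ell$ can be contracted over $T$.

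Every contracted curve is $D$-negative and thus disjoint from $U$. We therefore get a divisorial contraction or a flip which is an isomorphism on $U$. The hypotheses persist, since $\Supp G$ is complete and sections of multiples of $D$ push forward. The process stops by Theorem \ref{quoted}(3).
\end{proof}

\subsection{Arbitrary singularities (Proof of Theorem \ref{main})}

Write $X_1=X$ and $X_2=Y$.

\smallskip
\noindent\emph{Step 1: separating the non-lc places.}
Take a common resolution $p_i\colon W\to X_i$ and write $K_W+B=p_2^*K_Y$. We may assume that the $p_2$-exceptional divisors form an snc divisor $\Sigma$. By Lemma \ref{model}, $\Sigma$ contains every $p_1$-exceptional divisor, and $B$ has nonnegative coefficients along the divisors of $X$.

The function $A_Y$ is rational and linear on each cone of the cone complex of $(W,\Sigma)$. Cut every cone along $\{A_Y=0\}$. This subdivision is projective, since its cones are the domains of linearity of the convex function $|A_Y|$. Refine it to a regular projective subdivision (\cite{KKMS}), and replace $(W,\Sigma)$ by the resulting toroidal modification. Now no component of $\Sigma$ with $A_Y<0$ meets a component of $\Sigma$ with $A_Y>0$.

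Let $F$ be the sum of the $p_1$-exceptional prime divisors with $A_Y>0$, and put
$$
G=\sum_{E\subset W}\max\{-A_Y(E),0\}\,E,\qquad U=W\setminus F .
$$
Then $\Supp G\subseteq U$. Choose a general effective $M\sim_\Q p_2^*(-K_Y)$ with coefficients less than $1$, and put $\Delta=B+M$. Thus $K_W+\Delta\sim_\Q0$. Choose $F'\ge0$ with support $F$ such that
$$
\Gamma:=\Delta-G+F'
$$
has coefficients in $[0,1)$ along $F$. Then $\Gamma$ is an snc boundary, and $K_W+\Gamma+G\sim_\Q F'$. For every ample $\Q$-divisor $L$ there is a big divisor $\Gamma^L\sim_\Q\Gamma+L$ such that $(W,\Gamma^L)$ is klt.

\smallskip
\noindent\emph{Step 2: contracting $F$ over $X_1$ and over $X_2$.}
Let $H$ be ample on $W$. Write $H+N_i\sim p_i^*H_i$ with $N_i\ge0$ and $H_i$ ample on $X_i$. Choose a rational $\eta>0$ such that $F'-\eta N_i$ has positive coefficient along every component of $F$, for $i=1,2$.

Apply Lemma \ref{mmp} to $(W,\Gamma^{\eta H})$ and $D=F'+\eta H$ over $X_i$. We obtain a birational contraction $W\dashrightarrow V_i$ over $X_i$, which is an isomorphism on $U$. The variety $V_i$ is $\Q$-factorial and klt, and $(F'-\eta N_i)_{V_i}$ is nef over $X_i$. The push-forward of this divisor to $X_i$ is anti-effective, so the divisor itself is anti-effective by the negativity lemma. Hence all components of $F$ are contracted, and no other divisor is.

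It follows that $V_i\setminus U$ has codimension at least two, that $V_1\dashrightarrow V_2$ is small, that $\Delta_{V_i}\ge0$, and that $H_{V_i}$ is nef over $X_i$. Put $X_q=V_1$ and $X'=V_2$. Assertion (1) holds by the definition of $F$.

\smallskip
\noindent\emph{Step 3: the flops.}
Let $a\colon\widetilde W\to W$ and $b\colon\widetilde W\to V_1$ be any common resolution. Since $\Supp G\subseteq U$, we have $a^*G=b^*G_{V_1}$. As $(W,\Delta)$ and $(V_1,\Delta_{V_1})$ are crepant, this gives
\begin{equation}\label{crep}
a^*(K_W+\Gamma)=b^*(K_{V_1}+\Gamma_{V_1})+a^*F',\qquad \Supp a^*F'=\widetilde W\setminus a^{-1}(U).
\end{equation}
In particular $(V_1,\Gamma_{V_1})$ is dlt, and the non-lc locus of $(V_1,\Delta_{V_1})$ is $\Supp G$.

Let $H'$ be the strict transform on $W$ of an ample divisor on $V_2$. For small rational $\epsilon>0$ and then large $m$, the divisor $L=H+\epsilon H'+mp_2^*H_2$ is ample on $W$, and $L_{V_2}$ is ample on $V_2$. The divisor $a^*L-b^*L_{V_1}$ is supported in $\Supp a^*F'$. After replacing $L$ by a small multiple, \eqref{crep} therefore gives
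$$
a^*(K_W+\Gamma^L)\ge b^*(K_{V_1}+\Gamma^L_{V_1}).
$$
So $(V_1,\Gamma^L_{V_1})$ is klt with big boundary. Moreover $K_{V_1}+\Gamma^L_{V_1}+G_{V_1}\sim_\Q L_{V_1}$, and the stable base locus of $L_{V_1}$ avoids $U$.

Lemma \ref{mmp}, with $T$ a point, yields $V_1\dashrightarrow V'$ with $L_{V'}$ nef. All steps are isomorphisms on $U$, so they are log flops as in (2). The map $V'\dashrightarrow V_2$ is small, and the pull-backs of the nef divisors $L_{V'}$ and $L_{V_2}$ to a common resolution agree by the negativity lemma. Since $L_{V_2}$ is ample, the map is a morphism. Since $V_2$ is $\Q$-factorial, it is an isomorphism. This proves (2).

\smallskip
\noindent\emph{Step 4: the redundant MMP.}
Let $\varphi\colon X'_{mint}\to X'$ be a minimal terminal resolution. A $K$-MMP with scaling over $Y$ gives $r$ and $\pi$, and proves (3).

Every prime divisor on $X_q$ has $A_Y\le1$. By Lemma \ref{model}, the varieties met in $s$ have anticanonical ring $R(-K_X)$. The same holds for $X'_{mint}$ by Lemma \ref{mint}. It holds for the varieties met in $r$ by \eqref{dom}, since they lie between $X'_{mint}$ and $Y$. \qed

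\medskip
The following variant of \cite[Example 6.3]{CHP} shows that $q$ must be allowed to extract divisors.

\begin{example}\label{ex}
Let $C$ be a curve of genus at least $2$, and let $X=\PP_C(\mc O\oplus\mc O\oplus\omega_C^{-2})$ with tautological class $\xi$ and fiber coordinates $x_0,x_1,x_2$. Then $-K_X\sim3\xi+K_C$, where we omit pull-backs. Blow up the curve $\{x_0=x_1=0\}$ to get $p\colon W\to X$. The threefold $W$ is a $\PP^1$-bundle over $C\times\PP^1$ with two disjoint sections, the exceptional divisor $E$ and $S=\{x_2=0\}$. If $h$ is the class of a point of $\PP^1$, then
$$
S\sim E+h+2K_C,\qquad p^*(-K_X)\sim_\Q\tfrac12(S+5h)+\tfrac52E .
$$
The divisor $S+5h$ is free. Its multiples contract $E$ onto $\PP^1$ and contract nothing else. So they define a morphism $g\colon W\to Y$ to the anticanonical model, and $X\dashrightarrow Y$ is small. As $A_Y(E)=-\frac12$, the variety $X$ is not of Calabi--Yau type.

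Let $W_c$ be the fiber over a very general point $c\in C$. If $g_*W_c$ were $\Q$-Cartier at the generic point of $g(E)$, restricting its pull-back to a general fiber of $E\to\PP^1$ would make $c$ $\Q$-linearly equivalent to a multiple of $K_C$. This is false. A small birational morphism to the threefold $Y$ is an isomorphism over that generic point. Hence no $\Q$-factorial small modification of $X$ has an anticanonical morphism to $Y$.
\end{example}

\section{Singularities of Calabi--Yau sub-pairs}\label{subsec}

In this section $W_0$ is a smooth variety of dimension $n$, and degrees are taken with respect to a fixed very ample divisor. We write $B^+$ for the sum of the terms of $B$ with positive coefficient.

\begin{theorem}\label{lct}
Let $Q$ be an effective divisor on $W_0$, and let $d,\epsilon>0$. There is $\delta>0$ with the following property. If $(W_0,B)$ is a Calabi--Yau sub-pair with $\deg B^+\le d$ and all log discrepancies at least $\epsilon$, then $A_{W_0,B}(E)\ge\delta\ord_EQ$ for every prime divisor $E$ over $W_0$.
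\end{theorem}

For $B\ge0$ this is a case of Birkar's theorem \cite[Theorem 1.8]{B1}. See \cite{B2}, \cite{BDY} and \cite{J} for related bounds. We need negative coefficients, so we include a proof, without claiming priority for the statement. The argument reduces the dimension one variable at a time, by an algebraic form of Kiselman's partial Legendre transformation \cite{Ki}.

\subsection{Approximation of valuations}

Let $\mc K$ be a function field over $\C$ with a nonconstant element $\tau$ and a nonzero top form $\omega$. Let $\mc V(\mc K)$ be the set of valuations $v=\frac1b\ord_E$, where $E$ is a prime divisor on some model and $b=b(v):=\ord_E\tau>0$. Thus $v(\tau)=1$, and $v$ has value group $\frac1b\Z$. Put $A(v)=\frac1b(1+\ord_E\omega)$.

The restriction of $v$ to a subfield containing $\C(\tau)$ is a valuation of the same kind. If $\mc K'/\mc K$ is finite and $v'$ extends $v$, then $v'\in\mc V(\mc K')$ and $b(v')\le[\mc K':\mc K]\,b(v)$. In this case $A(v')=A(v)$ by the Hurwitz formula.

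Let $\mc K_r=\C(\tau,y_1,\dots,y_r)$ with $\omega=d\tau\wedge dy_1\wedge\dots\wedge dy_r$, and let $\mc V_r=\mc V(\mc K_r)$. A \emph{polynomial} is an element of $\C(\tau)[y_1,\dots,y_r]$, and its degree is the total degree in the $y_i$. Let $\mc P_r(d)$ be the set of functions on $\mc V_r$ of the form
$$
v\longmapsto\tfrac1N\min_{f\in\mathfrak a}v(f),
$$
where $N$ is a positive integer and $\mathfrak a$ is a nonempty finite set of nonzero polynomials of degree at most $dN$. This set contains the rational constants and is closed under finite minima. Moreover $\mc P_r(d)+\mc P_r(d')\subseteq\mc P_r(d+d')$, and $\lambda\mc P_r(d)\subseteq\mc P_r(\lambda d)$ for rational $\lambda>0$.

\begin{proposition}\label{dirichlet}
Given integers $r\ge0$, $d\ge1$ and a real number $\epsilon>0$, there is a constant $C$ with the following property. Let $\phi,\psi\in\mc P_r(d)$, and suppose that $u=A+\psi-\phi$ attains a minimum $u_0$ on $\mc V_r$. Then some $v\in\mc V_r$ satisfies $b(v)\le C$ and $b(v)(u(v)-u_0)\le\epsilon$.
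\end{proposition}

\begin{proof}
We use induction on $r$. The set $\mc V_0$ has one element, with $b=1$. Let $r\ge1$ and $y=y_r$. Fix an extension of each $w\in\mc V_{r-1}$ to the algebraic closure $\overline{\mc K}_{r-1}$. For $\alpha\in\overline{\mc K}_{r-1}$ and $s\in\Q$, consider the Gauss valuation
$$
w_{\alpha,s}(f)=\min_j\{w(\partial_y^jf(\alpha))+js\},\qquad f\in\mc K_{r-1}[y].
$$
It depends only on $w$ and the disc $D(\alpha,s)=\{\beta\mid w(\beta-\alpha)\ge s\}$. The elements of $\mc V_r$ above $w$ are the extensions of $w$ with transcendental residue field extension, so they are exactly the $w_{\alpha,s}$. After adjoining $\alpha$, such a valuation is monomial in $y-\alpha$ and a uniformizer of $w$. Hence $A(w_{\alpha,s})=A(w)+s$.

The function $s\mapsto w_{\alpha,s}(f)$ is concave and piecewise affine, with finitely many breakpoints, all rational. Its left slope at $s$ is the number of roots of $f$ in $D(\alpha,s)$, counted with multiplicity. Thus $\phi$ and $\psi$ are concave in $s$, with slopes in $[0,d]$. Write $\phi(v)=\frac1N\min_{f\in\mathfrak a}v(f)$. Since the left slope of $u$ at a minimum is nonpositive, we obtain:
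\begin{itemize}
\item[$(*)$] If $s$ minimizes $u(w_{\alpha,s})$ for fixed $w$ and $\alpha$, then $\phi$ has left slope at least $1$ at $s$, and some $f\in\mathfrak a$ has at least $N$ roots in $D(\alpha,s)$.
\end{itemize}

\smallskip
\noindent\emph{Step 1: a function on $\mc V_{r-1}$.}
Let $v_0=(w_0)_{\alpha_0,s_0}$ minimize $u$. Let $f=c\prod_{j=1}^m(y-\alpha_j)$ be the polynomial given by $(*)$ for $v_0$, so that $N\le m\le dN$. Put $\phi'=\min\{\phi,\phi(v_0)\}\in\mc P_r(d)$, and define
\begin{align*}
\gamma_0(w,\alpha)&=\max_s\ (d+1)\big(\phi'(w_{\alpha,s})-s\big),\\
\gamma_1(w,\alpha)&=\max_s\ \Big\{d\big(\phi'(w_{\alpha,s})-s\big)+\psi(w_{\alpha,s})\Big\}.
\end{align*}
The slope of $\phi'$ is at least $m/N\ge1$ for $s\ll0$, and it is $0$ for $s\gg0$. So both maxima exist. Evaluate both expressions at a point $s$ where the first is maximal. Since $\phi'\le\phi$, we get
\begin{equation}\label{legendre}
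A(w)+(\gamma_1-\gamma_0)(w,\alpha)\ \ge\ u(w_{\alpha,s})\ \ge\ u_0 .
\end{equation}
Suppose that $w=w_0$ and $\alpha\in D(\alpha_0,s_0)$. Then $\phi'$ has left slope at least $1$ and right slope $0$ at $s_0$. Both maxima are therefore attained at $s_0$, and the left side of \eqref{legendre} equals $u_0$. Now put
$$
u'(w)=A(w)+\frac1N\min_{|J|=N}\sum_{j\in J}(\gamma_1-\gamma_0)(w,\alpha_j),\qquad J\subseteq\{1,\dots,m\}.
$$
We have shown that $u'$ attains the minimum $u_0$ at $w_0$, and that for every $w$ there are $\alpha$ and $s$ with $u(w_{\alpha,s})\le u'(w)$.

\smallskip
\noindent\emph{Step 2: $u'-A$ is a difference of two elements of $\mc P_{r-1}(2dd_1)$, where $d_1=d^2+d$.}
Each $\gamma_i$ has the form $\max_s(\Phi(w_{\alpha,s})-\lambda s)$ with $\Phi\in\mc P_r(d_1)$ and $\lambda\in\Z$. If a finite minimum of affine functions $a_k+m_ks$ is bounded above, its maximum is the least of the numbers $\kappa a_k+(1-\kappa)a_{k'}$ with $0\le\kappa\le1$ and $\kappa m_k+(1-\kappa)m_{k'}=0$. In our case the slopes $m_k$ are rational and independent of $(w,\alpha)$, so finitely many fixed triples $(k,k',\kappa)$ with $\kappa\in\Q$ suffice. Clearing denominators, we find
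$$
\gamma_i(w,\alpha)=\tfrac1M\min_{h\in\mathfrak h_i}w(h(\alpha))\qquad(i=0,1).
$$
Here $M$ is a positive integer, and $\mathfrak h_i$ is a finite set of polynomials of degree at most $d_1M$. Its elements are products of powers of derivatives of the polynomials defining $\Phi$.

For $l\in\{0,N\}$, consider the finite family of all products
$$
z=c^{d_1M}\prod_{j=1}^mh_j(\alpha_j),
$$
indexed by the choice of $J$ with $|J|=l$, of $h_j\in\mathfrak h_1$ for $j\in J$, and of $h_j\in\mathfrak h_0$ for $j\notin J$. Put $\chi_l(w)=\frac1{MN}\min_zw(z)$. Then $u'=A+\chi_N-\chi_0$.

Let $e_k$ be the $k$-th elementary symmetric function of this family. By the Newton polygon, $\min_zw(z)=\min_{k\ge1}w(e_k)/k$. Now $e_k$ is $c^{kd_1M}$ times a symmetric polynomial in the $\alpha_j$, of degree at most $kd_1M$ in each of them. It is thus a form of degree $kd_1M$ in the coefficients of $f$. The coefficients of this form are polynomials in $y_1,\dots,y_{r-1}$ of degree at most $kmd_1M$. So $e_k$ is a polynomial of degree at most $2kdd_1MN$, and $\chi_l\in\mc P_{r-1}(2dd_1)$.

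\smallskip
\noindent\emph{Step 3: lifting.}
Fix an integer $q_0\ge2(d+1)/\epsilon$, and put $\epsilon'=\epsilon/(2dq_0)$. By induction there is $w$ with $b(w)\le C'$ and $b(w)(u'(w)-u_0)\le\epsilon'$, where $C'$ depends only on $r,d,\epsilon$. By Step 1, we can choose $\alpha$ and a minimizer $s$ of $u(w_{\alpha,s})$ such that $u(w_{\alpha,s})\le u'(w)$. By $(*)$, some $f_1\in\mathfrak a$ has at least $N$ roots in $D=D(\alpha,s)$.

The decomposition group of $w$ over $\mc K_{r-1}$ permutes the discs $D(\cdot,s)$. The conjugates of $D$ are disjoint, and each contains at least $N$ roots of $f_1$. So there are at most $d$ of them. Let $\beta$ be the mean of the roots of $f_1$ in $D$. It lies in $D$ because $w$ is trivial on $\Q$, and it is fixed by the stabilizer of $D$. Hence $\beta$ has degree at most $d$ over the henselization of $(\mc K_{r-1},w)$. The value group of $\mc K_{r-1}(\beta)$ is therefore $\frac1{b'}\Z$ with $b'\le d\,b(w)$.

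By Dirichlet's theorem there are integers $p$ and $1\le q\le q_0$ with $|qb's-p|\le1/q_0$. Put $v=w_{\beta,\,p/(qb')}$. Then $b(v)\le qb'\le q_0dC'$. We have $w_{\beta,s}=w_{\alpha,s}$, and the slopes of $u$ have absolute value at most $d+1$. Thus
$$
b(v)(u(v)-u_0)\le qb'\big(u'(w)-u_0\big)+\frac{d+1}{q_0}\le q_0d\epsilon'+\frac\epsilon2=\epsilon .
$$
This completes the induction.
\end{proof}

\subsection{The uniform bound (Proof of Theorem \ref{lct})}

Finitely many local equations define $Q$. So it suffices to fix a nonconstant $\tau\in\mc K=\C(W_0)$ and to bound
$$
u_0=\inf\{A_{W_0,B}(E)/\ord_E\tau\mid\ord_E\tau>0\}
$$
from below, independently of $B$. This infimum is attained on a log resolution of $(W_0,B)$ and $\dv\tau$ on which $\tau$ is a morphism to $\PP^1$.

Complete $\tau$ to a transcendence basis, so that $\mc K$ has finite degree $e$ over $\mc K_{n-1}$, and take $K_{W_0}=\dv\omega$. Write $K_{W_0}+B=-\frac1N\dv g$ with $g\in\mc K$. For $v=\frac1b\ord_E\in\mc V(\mc K)$ we have
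$$
\tfrac1bA_{W_0,B}(E)=A(v)+\tfrac1Nv(g).
$$

We may assume that the embedding of $W_0$ is projectively normal. The polar divisor of $g$ has degree at most $d'N$, where the integer $d'$ is independent of $B$. It is thus contained in a hypersurface section of degree $d'N$. So $g=g_1/g_2$, where $g_1,g_2$ are polynomials of degree at most $d'N$ in fixed affine coordinates of the ambient space.

In a fixed basis of $\mc K/\mc K_{n-1}$, these coordinates act by fixed matrices, which have a common polynomial denominator $h$. Hence
$$
\det\big(h^{d'N}(Tg_2-g_1)\big)=\sum_{i=0}^ec_iT^{e-i},\qquad c_0\ne0,
$$
where the $c_i$ are polynomials of degree at most $d''N$, with $d''$ independent of $B$. The roots of this polynomial in $T$ are the conjugates of $g$. For $w\in\mc V_{n-1}$ we get
$$
\min_{v\mid w}v(g)=\min_{i\ge1}\tfrac1iw(c_ic_0^{i-1})-w(c_0).
$$
So Proposition \ref{dirichlet} applies to $u(w)=A(w)+\frac1N\min_{v\mid w}v(g)$, whose minimum is $u_0$. It gives $w$ with $b(w)\le C$ and $b(w)(u(w)-u_0)\le\epsilon/(2e)$, where $C$ is independent of $B$. An extension of $w$ minimizing $v(g)$ is given by a divisor $E$ with
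$$
0<\ord_E\tau\le eC,\qquad A_{W_0,B}(E)-u_0\ord_E\tau\le\epsilon/2 .
$$
Since $A_{W_0,B}(E)\ge\epsilon$, we conclude that $u_0\ge\epsilon/(2eC)$. \qed

\begin{corollary}\label{bound}
Given $W_0$, $Q$ and $d$, there is $\delta>0$ with the following property. Let $\rho\colon W\to W_0$ be a birational morphism, and let $(W,B)$ be a log smooth pair with coefficients in $[0,\frac12]$. Suppose that $\deg\rho_*B\le d$ and that $K_W+B$ is big. If $T$ is the lc model or a minimal model of $(W,B)$, then $A_{T,B_T}(E)\ge\delta\ord_EQ$ for every prime divisor $E$ over $W_0$.
\end{corollary}

\begin{proof}
The two kinds of models are crepant, so let $T$ be the lc model. Given $E$, choose an effective $D\sim_\Q K_T+B_T$ which does not contain the center of $E$. The sub-pair $(T,B_T-D)$ is Calabi--Yau, and
$$
A_{T,B_T-D}\ge A_{T,B_T}\ge A_{W,B}\ge\tfrac12 .
$$
In particular its crepant transform $(W_0,B_0)$ satisfies $B_0\le\rho_*B$. Apply Theorem \ref{lct} to $(W_0,B_0)$, and note that $A_{W_0,B_0}(E)=A_{T,B_T}(E)$.
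\end{proof}

\section{Anticanonical rings without finite generation}\label{gensec}

In this section we prove Theorems \ref{fact} and \ref{nrd}. In both proofs we replace the positive part of a big divisor by the moving part of its $k$-th multiple. The error is of order $\frac1k\ord_EQ$ by Lemma \ref{approx}. It can be absorbed because the constant in Corollary \ref{bound} does not depend on $k$.

\subsection{Factorization of birational maps (Proof of Theorem \ref{fact})}

As in Hacon and McKernan's treatment of the Sarkisov program \cite{HM}, we join $X_1$ to $X_2$ by a path of lc models.

\smallskip
\noindent\emph{Step 1: the path.}
Take a common resolution $p_i\colon W_0\to X_i$. Let $F_0$ be the sum of the prime divisors of $W_0$ lying on neither $X_1$ nor $X_2$. Choose very ample divisors $H_i$ on $X_i$ with $K_{X_i}+H_i$ ample, and denote their pull-backs by the same letters. Let $N$ be a positive integer which bounds the coefficients of $p_1^*p_{1*}H_2-H_2$. Put
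$$
\Lambda=(\{1\}\times[0,1])\cup([0,1]\times\{1\}),\qquad L_\mu=\mu_1H_1+\mu_2H_2+NF_0\quad(\mu\in\Lambda).
$$
For rational $\mu$, the choice of $N$ has the following consequence.
\begin{itemize}
\item[$(**)$] If $D\sim_\Q L_\mu$ has nonnegative coefficients outside $F_0$, then $D\ge0$.
\end{itemize}
Indeed, $p_{1*}D\ge0$ and $D=p_1^*p_{1*}D+NF_0-\mu_2(p_1^*p_{1*}H_2-H_2)$.

The $L_\mu$ form a compact set of big classes. Take $Q$ and $k_0$ as in Lemma \ref{approx}, for a norm with $\|H_i\|\le1$. Take $\delta$ as in Corollary \ref{bound} for $d=\deg(\frac12F_0+L_{(1,1)})$. Fix an integer $k\ge\max\{k_0,2/\delta\}$.

Let $\rho\colon W\to W_0$ resolve the base ideals of $|kL_\mu|$ for all $\mu\in\Lambda\cap\frac1k\Z^2$. Let $F$ be the sum of the prime divisors of $W$ lying on neither $X_1$ nor $X_2$. We may assume that $F$ is snc. For these $\mu$, write
$$
\rho^*L_\mu=M_\mu+G_\mu,
$$
where $kG_\mu$ is the fixed part of $|k\rho^*L_\mu|$ and $kM_\mu$ is free. Extend $M_\mu$ and $G_\mu$ to $\Lambda$ by linear interpolation between consecutive points. Since $H_1$ and $H_2$ are free, $0\le G_\mu\le N\rho^*F_0$. By the two parts of Lemma \ref{approx},
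\begin{equation}\label{error}
\mult_EG_\mu\le\sigma_E(L_\mu)+\tfrac2k\ord_EQ
\end{equation}
for all $\mu\in\Lambda$ and all prime divisors $E$ on $W$.

From now on $\mu$ is rational. Choose a general effective $M'_\mu\sim_\Q M_\mu$ with small coefficients, and put $B_\mu=\frac12F+M'_\mu$. The pair $(W,B_\mu)$ is log smooth with coefficients in $[0,\frac12]$, and $\deg\rho_*B_\mu\le d$.

\smallskip
\noindent\emph{Step 2: domination.}
Suppose that $\mu_1=1$. Since $X_1$ is terminal and $G_\mu\le N\rho^*F_0$, we have
$$
K_W+B_\mu\sim_\Q\rho^*p_1^*(K_{X_1}+H_1)+\mu_2H_2+E_\mu,
$$
where $E_\mu\ge0$ is exceptional over $X_1$. So $K_W+B_\mu$ is big, and its lc model $T_\mu$ exists. The map $W\dashrightarrow T_\mu$ is an isomorphism at the generic point of every divisor of $X_1$. Thus $T_\mu$ birationally dominates $X_1$, and $T_{(1,0)}=X_1$. In the same way, if $\mu_2=1$ then $T_\mu$ exists and birationally dominates $X_2$, and $T_{(0,1)}=X_2$.

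\smallskip
\noindent\emph{Step 3: $R(-K_{T_\mu})$ contains $R(-K_{X_1})\cap R(-K_{X_2})$.}
Let $\theta$ lie in the intersection. Then $\Delta=\Delta_W(\theta)$ has nonnegative coefficients outside $F$. Since $W$ birationally dominates $T_\mu$, it suffices to show that $\mult_E\Delta\ge0$ for every component $E$ of $F$ which lies on $T_\mu$.

Such an $E$ has log discrepancy $\frac12$ on the lc model, so $\ord_EQ\le1/(2\delta)$ by Corollary \ref{bound}. There is also an effective $D\sim_\Q K_W+B_\mu$ which does not contain $E$. Consider
$$
D'=D+\Delta-\tfrac12F+G_\mu\ \sim_\Q\ \rho^*L_\mu .
$$
Its coefficients outside $F$ are nonnegative, so $\rho_*D'\ge0$ by $(**)$. As $D'=\rho^*\rho_*D'$, it follows that $\mult_ED'\ge\sigma_E(L_\mu)$. With \eqref{error}, this gives
$$
\mult_E\Delta\ \ge\ \tfrac12+\sigma_E(L_\mu)-\mult_EG_\mu\ \ge\ \tfrac12-\tfrac1{k\delta}\ \ge\ 0 .
$$

\smallskip
\noindent\emph{Step 4: passing to terminal varieties.}
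The divisors $M_\mu$ are nef and big. After changing the boundaries within their $\Q$-linear equivalence classes, we can therefore apply Theorem \ref{quoted}(1) to each of the $2k$ segments of $\Lambda$. We obtain finitely many rational points, ordered along $\Lambda$ from $(1,0)$ through $(1,1)$ to $(0,1)$, such that any two consecutive models $T_\mu$ are related by a birational morphism in one direction or the other.

Choose a minimal terminal resolution of each of these models, taking the identity for $X_1$ and $X_2$. Join consecutive resolutions by Lemma \ref{mint}(2). Assertion (1) follows from that lemma and Step 3. Assertion (2) follows from Step 2, with $Z_{j_0}$ the resolution of $T_{(1,1)}$. The last assertion follows from (1), (2) and \eqref{dom}. \qed

\subsection{Non-redundant models (Proof of Theorem \ref{nrd})}\label{nrdsec}

Let $R=R(-K_X)$. By Lemma \ref{mint} we may assume that $X=X_{mint}$. On any model $V$ put
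$$
N_V=\inf_{\theta\in R}\Delta_V(\theta),\qquad P_V=-K_V-N_V,\qquad M^k_V=-K_V-\min_{\theta\in R_k}\Delta_V(\theta).
$$
The infimum and the minimum are taken coefficientwise, and $k$ is sufficiently divisible. These $\R$-divisors are compatible with push-forward. For a resolution $p\colon W\to X$, the divisor $kM^k_W$ is the moving part of $|kp^*(-K_X)|$, and
\begin{equation}\label{pos}
P_W=p^*(-K_X)-\sum_{E\subset W}\sigma_E(p^*(-K_X))\,E
\end{equation}
is the positive part of the divisorial Zariski decomposition (\cite[Chapter III]{N}).

Fix $t$. For a $\Q$-factorial model $V$ and a prime divisor $E$ on a resolution $h\colon W\to V$, put
$$
a_V(E)=1+\mult_E\big(K_W+tP_W-h^*(K_V+tP_V)\big).
$$

\begin{definition}\label{level}
A $\Q$-factorial model $Z$ is a \emph{non-redundant model of level $t$} if $K_Z+tP_Z$ is nef and big and $a_Z(E)>1$ for every prime divisor $E$ exceptional over $Z$.
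\end{definition}

Let $Z$ be such a model and $h\colon W\to Z$ a resolution. We have $h^*M^k_Z\ge M^k_W$, and so $h^*P_Z\ge P_W$. Hence $A_Z\ge a_Z$, and $Z$ is terminal. Moreover $K_W+tP_W$ is the sum of the nef and big divisor $h^*(K_Z+tP_Z)$ and an effective divisor whose components are exactly the $h$-exceptional divisors. Thus for a prime divisor $E$ on $W$,
\begin{equation}\label{char}
E\text{ lies on }Z\iff\sigma_E(K_W+tP_W)=0 .
\end{equation}
This proves uniqueness up to isomorphism in codimension one.

If $R$ is finitely generated, then $P_V$ is the pull-back of $-K_Y$ on every model $V$ over $Y$. For $Z=X'_{nrd}$ we then have $a_Z=A_Z$, and $K_Z+tP_Z$ is nef and big for $t\gg0$ by the cone theorem. This proves (3). It remains to prove existence and (2).

\smallskip
\noindent\emph{Step 1: the range of $t$.}
Choose $k_1$ such that $|-k_1K_X|$ defines an immersion outside the augmented base locus $\B_+(-K_X)$. Let $W_1\to X$ be a resolution on which $k_1M^{k_1}_{W_1}$ is free, and let $g$ be the birational morphism that it defines. By Serre's theorem for $g_*\mc O(K_{W_1})$, there is $t_0>1$ such that for $t\ge t_0$ the divisor $K_{W_1}+tM^{k_1}_{W_1}$ is big and every divisor in its stable base locus is $g$-exceptional. For any resolution $h\colon W\to W_1$ we have
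$$
K_W+tP_W=h^*(K_{W_1}+tM^{k_1}_{W_1})+K_{W/W_1}+t(P_W-M^{k_1}_W),
$$
and the last two terms are effective. Fix an integer $t\ge t_0$. Then $K_V+tP_V$ is big on every model $V$.

Let $E$ be a prime divisor on $X$ not contained in $\B_+(-K_X)$. It is not $g$-exceptional, and it does not occur in the last two terms. By \eqref{char}, it lies on every non-redundant model of level $t$.

\smallskip
\noindent\emph{Step 2: existence.}
Fix a resolution $p\colon W_0\to X$ and a very ample divisor $H$ on $W_0$. Take $Q$ and $k_0$ as in Lemma \ref{approx} for the class $p^*(-K_X)$. Take $\delta$ as in Corollary \ref{bound} for $d=\deg(tp^*(-K_X)+(2n+1)H)$. Fix a sufficiently divisible $k>\max\{k_0,t/\delta\}$. For every birational morphism $\nu\colon V\to W_0$ we have
\begin{equation}\label{close}
0\le P_V-M^k_V\le\tfrac1k\nu^*Q .
\end{equation}

Let $W\to W_0$ be a resolution on which $kM^k_W$ is free. Choose general effective divisors $M'\sim_\Q tM^k_W$ and $H'\sim_\Q(2n+1)H$ on $W$, with small coefficients. Let $\nu\colon V\to W_0$ be a minimal model of $(W,M')$ over $W_0$. By the bound $2n$ on the length of extremal rays, $V$ is also a minimal model of $(W,M'+H')$. The divisor $K_W+M'+H'$ is big, so Corollary \ref{bound} gives $A_{V,M'_V}(E)\ge\delta\ord_EQ$ for all $E$.

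Write $M'=tM^k_W+\frac1m\dv f$, and put $C_{V'}=tP_{V'}+\frac1m\dv f$ on every model $V'$. These divisors are effective, because $P_{V'}\ge M^k_{V'}$ and $M^k$ is pulled back from $W$ on all higher models. By \eqref{close}, $C_V\le M'_V+\frac tk\nu^*Q$. Since $t/k<\delta$, the pair $(V,C_V)$ is klt.

For a prime divisor $E$ on any model $V'$ we have $A_{V,C_V}(E)=a_V(E)-\mult_EC_{V'}\le a_V(E)$. By Theorem \ref{quoted}(2), there is a birational morphism $h\colon V'\to V$ with $V'$ $\Q$-factorial which extracts exactly the exceptional divisors with $a_V(E)\le1$. Then $K_{V'}+C_{V'}\le h^*(K_V+C_V)$. Hence $(V',C_{V'})$ is klt, and $a_{V'}(E)\ge a_V(E)>1$ for all $E$ exceptional over $V'$.

By Step 1 and \cite{BCHM}, the pair $(V',C_{V'})$ has a minimal model $Z$. We have $a_Z\ge a_{V'}$, with strict inequality on the contracted divisors. So $Z$ is a non-redundant model of level $t$.

\smallskip
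\noindent\emph{Step 3: the anticanonical ring.}
Let $Z$ be any non-redundant model of level $t$. If $\theta\in R(-K_Z)$, then by Step 1 the negative coefficients of $\Delta_X(\theta)$ occur only along $\B_+(-K_X)$. By \cite[Theorem B]{FKL}, if $D$ is big and $F\ge0$ is supported in $\B_+(D)$, then $H^0(mD+F)=H^0(mD)$ for all $m>0$. Hence $\theta\in R$.

Conversely, take a common resolution $p\colon W\to X$, $h\colon W\to Z$, and put $L=h^*(K_Z+tP_Z)$. Then $L\le K_W+tP_W$, and so $p_*L\le(t-1)(-K_X)$ because $N_X\ge0$. Since $L$ is nef, the negativity lemma gives $L\le(t-1)p^*(-K_X)$. Nefness and \eqref{pos} then give $L\le(t-1)P_W$. Pushing forward to $Z$, we find $K_Z+P_Z\le0$, that is, $N_Z\ge0$. This means that $R\subseteq R(-K_Z)$.

Thus $R(-K_Z)=R$, and (2) follows from Theorem \ref{fact}. \qed

\end{document}
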